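\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}

\title{Total Cut Complexes and the Interior Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy types of all total cut complexes of all connected bipartite graphs. If the graph has $n$ vertices, its total $k$-cut complex is void or a wedge of spheres of dimension $n-2k$. The numbers of spheres are the coefficients of K\'alm\'an's interior polynomial, that is, the $h^*$-vector of the root polytope. This settles the problem on grid graphs raised by Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue. The main step applies to every connected graph: the total $k$-cut complex is contractible or collapses to dimension at most $n-2k$, and its Alexander dual is $(2k-4)$-connected. We also determine the homotopy types for graphs without short odd cycles, line graphs of bipartite graphs, and series-parallel graphs. In contrast, graphs of arbitrarily large girth realize every finite complex up to iterated suspension.
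\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a simplicial complex built from a graph is to say which features of the graph its topology records. This paper studies that problem for the \emph{total $k$-cut complex} $\Delta^t_k(G)$, whose facets are obtained by removing an independent set of size $k$ from the vertex set of $G$. Bayer, Denker, Jeli\'c Milutinovi\'c, Rowlands, Sundaram and Xue \cite{BDJRSX} introduced these complexes in order to extend the work of Fr\"oberg \cite{Fr} and of Eagon and Reiner \cite{ER} on chordal graphs. The Alexander dual of $\Delta^t_k(G)$ is the \emph{bounded independence complex} $\BI_k(G)$ of Kim and Lew \cite{KL}, which consists of the vertex sets that contain no independent set of size $k$.

The computations in \cite{BDJRSX} show a pattern. For cycles, complete bipartite graphs and prisms over cliques, $\Delta^t_k(G)$ is a wedge of spheres of dimension $n-2k$, where $n$ is the number of vertices. For grid graphs the authors proved this when $k=2$. They also tabulated Betti numbers for larger $k$, suggested that the complex is always a wedge of spheres of one dimension, and conjectured formulas for some of the entries \cite[Section~5]{BDJRSX}.

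Chandrakar, Hazra, Rout and Singh \cite{CHRS} then treated grids with two rows, and grids with three rows when $k=3$. Filakovsk\'y \cite{Fi} treated all grids when $k=3$. He conjectured that $\BI_k(G)$ is a wedge of $(2k-3)$-spheres for all $k$ when $G$ is a square sequence graph; these are connected bipartite graphs assembled from $4$-cycles, and they include the grids. Carnero Bravo \cite{CB} found the dimension $n-2k$ again for powers of long cycles. For general $G$ he showed that $\BI_k(G)$ is $(k-3)$-connected, and that $\BI_3(G)$ is simply connected if $G$ is connected.

Our first theorem explains the number $n-2k$. Its only assumption on the graph is connectedness.

\begin{theorem}\label{thm:A}
Let $G$ be a connected graph with $n$ vertices, and let $2\le k\le\alpha(G)$. If $n\ge 2k$, then $\Delta^t_k(G)$ collapses onto a subcomplex of dimension at most $n-2k$. If $n<2k$, it is contractible. In both cases $\BI_k(G)$ is $(2k-4)$-connected.
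\end{theorem}

Our second theorem identifies the Betti numbers. Let $\cH_G(z)$ be the Hilbert series of the edge ring of $G$, and for connected $G$ put
\[
h_G(z)=\sum_{j\ge0}h_j(G)z^j=(1-z)^{n-1}\cH_G(z).
\]
If $G$ is bipartite, this is the $h^*$-polynomial of its root polytope. K\'alm\'an and Postnikov \cite{KP} proved that it then equals the \emph{interior polynomial} of \cite{Ka}, an extension of the Tutte specialization $T(x,1)$ to hypergraphs.

\begin{theorem}\label{thm:B}
Let $G$ be a connected graph with $n$ vertices, and let $2\le k\le\alpha(G)$. Suppose that $G$ is bipartite or, more generally, has no odd cycle of length less than $2k$. Then
\[
\Delta^t_k(G)\simeq\bigvee_{h_{k-1}(G)}\bbS^{n-2k}
\qquad\text{and}\qquad
\BI_k(G)\simeq\bigvee_{h_{k-1}(G)}\bbS^{2k-3}.
\]
\end{theorem}

This proves that the complexes considered in \cite{BDJRSX} and \cite{Fi} are wedges of spheres as predicted, and it yields all the conjectured formulas for grids (Theorem~\ref{thm:grid}). It also gives every multigraded Betti number of the ideal of independent $k$-sets of a bipartite graph (Theorem~\ref{thm:betti}). For a plane bipartite graph, a theorem of K\'alm\'an and Murakami \cite{KM} now shows that the Betti numbers of the total cut complexes are coefficients of the HOMFLY polynomial of an alternating link.

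Theorem~\ref{thm:A} applies to other classes as well. Linusson, Shareshian and Welker \cite{LSW} found the homotopy type of the complex of subgraphs of $K_{m,n}$ with no matching of size $k$. We extend their theorem to all connected bipartite graphs, and the answer is again given by the interior polynomial (Theorem~\ref{thm:line}). We also treat all connected graphs with no $K_4$ minor (Theorem~\ref{thm:sp}).

The bound on odd cycles in Theorem~\ref{thm:B} is sharp for each $k$ (Example~\ref{ex:sharp}). Moreover, no bound independent of $k$ can take its place.

\begin{theorem}\label{thm:C}
Let $K$ be a finite simplicial complex with at least one vertex, and let $g\ge3$. There are a connected graph $G$ of girth at least $g$ and an integer $k$ such that $\Delta^t_k(G)$ is homotopy equivalent to an iterated suspension of $K$.
\end{theorem}

\section{Definitions}

Graphs are finite and simple. Unless stated otherwise, $G=(V,E)$ and $n=|V|$. For $S\subseteq V$ we write $G[S]$ for the induced subgraph, $\alpha(S)$ for its independence number, $N(S)$ for the set of vertices with a neighbor in $S$, and $\one_S\in\mathbb{R}^V$ for the indicator vector. We abbreviate $S\cup\{p\}$ to $S+p$. The largest size of a matching in $G$ is $\nu(G)$.

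\begin{df}[\cite{BDJRSX,KL}]
For $k\ge0$, let
\[
\Delta^t_k(G)=\{\sigma\subseteq V:\alpha(V\setminus\sigma)\ge k\},
\qquad
\BI_k(G)=\{S\subseteq V:\alpha(S)<k\}.
\]
\end{df}

Each of these complexes is the Alexander dual of the other, where the dual of $\Delta$ is $\Delta^\vee=\{S\subseteq V:V\setminus S\notin\Delta\}$. If $k>\alpha(G)$, the first is void and the second is a simplex.

\begin{df}
The \emph{edge vector} of $e=\{u,v\}\in E$ is $\one_e$. Let $D_j$ be the number of distinct vectors that are sums of $j$ edge vectors, with repetition allowed. If $G$ has $c$ components, put
\[
\cH_G(z)=\sum_{j\ge0}D_jz^j,\qquad h_G(z)=\sum_{j\ge0}h_j(G)z^j=(1-z)^{n-c}\,\cH_G(z).
\]
\end{df}

Thus $\cH_G$ is the Hilbert series of the edge ring $\mathbb{K}[x_ux_v:uv\in E]$, with its generators in degree one. The series $h_G$ is the product of the corresponding series of the components.

We use the following standard facts about a bipartite graph. A set of edge vectors is linearly independent exactly when the edges form a forest. The incidence matrix is totally unimodular. Hence every lattice point in the cone spanned by a set of edge vectors is a sum of these vectors, and the fractional matching number equals $\nu(G)$. By K\"onig's theorem, $\alpha(G)=n-\nu(G)$.

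A wedge of zero spheres, of any dimension, is a point. For $d\ge0$, a nonempty $(d-1)$-connected finite complex of dimension at most $d$ is homotopy equivalent to a wedge of $d$-spheres. See \cite{Bj} for this fact and for the nerve theorem. The results we need on acyclic matchings are collected in the Appendix.

\section{General properties}

All the complexes $\Delta^t_k(G)$ can be treated at once, by a single matching on the Boolean lattice $2^V$.

\begin{theorem}\label{thm:matching}
Let $G$ be connected. There is an acyclic matching on $2^V$ such that matched sets have the same independence number, and every critical set $S$ satisfies
\[
|S|\ge2\alpha(S)-1.
\]
\end{theorem}

The proof uses three lemmas. We first sort the sets $S$ by an optimal solution of the half-integral relaxation of the independent set problem. This relaxation was studied by Nemhauser and Trotter \cite{NT}, and sorting faces by a generic optimum is a device used in \cite{We,AHJ}. We then match within each class, using the sets that are tight for Hall's condition; compare \cite{DM,LSW}. The rule for breaking ties between optimal solutions matters, because it is where connectedness enters.

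Fix a vertex $v_1$ of the connected graph $G$, and list the vertices in order of weakly increasing distance from $v_1$. The words ``first'' and ``precedes'' refer to this list. It has two properties.
\begin{itemize}
\item[(O1)] Each vertex other than $v_1$ is preceded by one of its neighbors.
\item[(O2)] The neighbors of $v_1$ precede all remaining vertices other than $v_1$.
\end{itemize}
For $x,y\in\mathbb{R}^V$, write $y\prec x$ if $\sum_vy_v<\sum_vx_v$, or if the sums are equal and $y_v>x_v$ at the first vertex $v$ where $x$ and $y$ differ. This is a total order, compatible with addition and with multiplication by positive scalars. If $y\le x$ coordinatewise, then $y\preceq x$.

Call $x\in\{0,\frac12,1\}^V$ \emph{feasible} if $x_u+x_v\le1$ for every edge $uv$. For $S\subseteq V$, let $x(S)$ be the $\prec$-largest feasible vector with support in $S$. Clearly $S\subseteq S'$ implies $x(S)\preceq x(S')$.

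\begin{df}
Let $I$ be an independent set, and write $\Gamma(T)=N(T)\cap I$. Let $K_I$ be the simplicial complex of all $J\subseteq V\setminus I$ such that every nonempty $T\subseteq J$ satisfies both of the following:
\begin{itemize}
\item[(K1)] $|T|\le|\Gamma(T)|$;
\item[(K2)] if $|T|=|\Gamma(T)|$, then the first vertex of $T\cup\Gamma(T)$ lies in $T$.
\end{itemize}
A set $T\subseteq V\setminus I$, possibly empty, is \emph{tight} if $|T|=|\Gamma(T)|$.
\end{df}

Conditions (K1) and (K2) together say that $\one_T\prec\one_{\Gamma(T)}$. By (K1), every face of $K_I$ is contained in $N(I)$.

\begin{lemma}\label{lem:fiber}
Let $S_0\subseteq V$, and write $x=x(S_0)=\one_I+\frac12\one_M$, where $I$ and $M$ are disjoint. Then the sets $S$ with $x(S)=x$ are exactly the sets
\[
S=I\sqcup M\sqcup J,\qquad J\in K_I.
\]
Each of them has $\alpha(S)=|I|+\alpha(M)\le|I|+|M|/2$.
\end{lemma}

\begin{proof}
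Since $x$ is feasible, $I$ is independent and no edge joins $I$ to $M$. In particular the faces of $K_I$ are disjoint from $M$. If $y$ is feasible with support in $M$, then $\one_I+y$ is feasible with support in $S_0$. Therefore
\begin{equation}\label{eq:M}
y\preceq\tfrac12\one_M\quad\text{for every feasible $y$ with support in $M$.}
\end{equation}

Suppose that $x(S)=x$. Put $J=S\setminus(I\cup M)$, and let $\emptyset\ne T\subseteq J$. The vector
\[
y=x+\tfrac12\one_T-\tfrac12\one_{\Gamma(T)}
\]
takes the value $1$ only on $I\setminus\Gamma(T)$, and it vanishes on the neighbors of that set. So $y$ is feasible. It has support in $S$ and differs from $x$, so $y\prec x$. This says that $\one_T\prec\one_{\Gamma(T)}$, and hence $J\in K_I$.

Conversely, let $J\in K_I$, and let $y$ be feasible with support in $S=I\cup M\cup J$. Put $T_1=\{v\in J:y_v\ge\frac12\}$ and $T_2=\{v\in J:y_v=1\}$. Then $y$ is at most $\frac12$ on $\Gamma(T_1)$ and is zero on $\Gamma(T_2)$. Consequently
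\[
y|_{I\cup J}\ \le\ \one_I+\tfrac12\sum_{i=1}^2\bigl(\one_{T_i}-\one_{\Gamma(T_i)}\bigr)\ \preceq\ \one_I,
\]
where the first inequality is coordinatewise. Adding \eqref{eq:M} for $y|_M$ gives $y\preceq x$. Thus $x(S)=x$.

Finally, take $y$ to be the indicator vector of an independent set. The last display gives $\alpha(I\cup J)\le|I|$, and \eqref{eq:M} gives $\alpha(M)\le|M|/2$. As no edge joins $I$ to $M$, we have $\alpha(S)=|I|+\alpha(M)$.
\end{proof}

\begin{lemma}\label{lem:tight}
Suppose that all subsets of $J$ satisfy \textup{(K1)}, and let $T,T'\subseteq J$ be tight. Then $T\cup T'$ and $T\cap T'$ are tight, and $\Gamma(T\cap T')=\Gamma(T)\cap\Gamma(T')$.
\end{lemma}

\begin{proof}
Equality must hold throughout in
\begin{align*}
|T|+|T'|&=|\Gamma(T\cup T')|+|\Gamma(T)\cap\Gamma(T')|\\
&\ge|\Gamma(T\cup T')|+|\Gamma(T\cap T')|\ \ge\ |T\cup T'|+|T\cap T'|.\qedhere
\end{align*}
\end{proof}

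\begin{lemma}\label{lem:key}
For every independent set $I$, the complex $K_I$ has an acyclic matching in which each critical face has exactly $|I\setminus\{v_1\}|$ elements.
\end{lemma}

\begin{proof}
Suppose first that $v_1\in I$, and put $I'=I\setminus\{v_1\}$. We check that $K_I=K_{I'}$. The vertex $v_1$ is in no face of $K_{I'}$, since it has no neighbor in $I'$. If $T\subseteq V\setminus I$ contains no neighbor of $v_1$, the conditions on $T$ are the same for $I$ and for $I'$. If it contains one, the conditions for $I$ amount to $|T|<|N(T)\cap I|$. This is (K1) for $I'$, and (K2) for $I'$ holds by (O2).

We may therefore assume that $v_1\notin I$. For a tight face $T\in K_I$, let
\[
K(T)=\{J\in K_I:T\subseteq J\}.
\]
We prove by downward induction on $|T|$ that $K(T)$ has an acyclic matching whose critical sets all have $|I|$ elements. The case $T=\emptyset$ is the lemma. If $\Gamma(T)=I$, then $|T|=|I|$, and $K(T)=\{T\}$ by (K1).

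Assume that $\Gamma(T)\ne I$. Let $p$ be the first vertex that has a neighbor in $I\setminus\Gamma(T)$. By (O1) it exists, and
\begin{equation}\label{eq:p}
\text{$p$ precedes every vertex of $I\setminus\Gamma(T)$.}
\end{equation}
Note that $p\notin I\cup T$. Apply the element matching with $p$ to $K(T)$. The sets left unmatched are those $J\in K(T)$ for which $J+p\notin K_I$.

Call $T'\in K(T)$ a \emph{blocker} if it is tight, $p\notin T'$, and $\Gamma(\{p\})\subseteq\Gamma(T')$. We claim that a set $J\in K(T)$ is unmatched if and only if it contains a blocker. If $T'\subseteq J$ is a blocker, then $T'+p$ violates (K1), so $J$ is unmatched.

Now let $J$ be unmatched. Suppose, for a contradiction, that all subsets of $J+p$ satisfy (K1). Then some tight set $W\subseteq J+p$ violates (K2), and $p\in W$ because $J\in K_I$. The first vertex $u$ of $W\cup\Gamma(W)$ lies in $I$ and precedes $p$. By \eqref{eq:p}, $u\in\Gamma(T)$. Lemma~\ref{lem:tight}, applied in $J+p$, shows that $W\cap T$ is tight and that $u\in\Gamma(W\cap T)$. So $W\cap T$ is a nonempty subset of $T$ that violates (K2). This contradicts $T\in K_I$.

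Hence (K1) fails in $J+p$, and some $W\subseteq J$ has
\[
|\Gamma(W+p)|\le|W|\le|\Gamma(W)|.
\]
Thus $W$ is tight and $\Gamma(\{p\})\subseteq\Gamma(W)$. By Lemma~\ref{lem:tight}, $T\cup W$ is a blocker contained in $J$. The claim follows.

If two blockers lie in a common face, their intersection is a blocker, again by Lemma~\ref{lem:tight}. So each unmatched set contains exactly one minimal blocker. In other words, the family of unmatched sets is the disjoint union of the families $K(T')$, where $T'$ runs over the minimal blockers. By the choice of $p$, the set $T$ is not a blocker, so $|T'|>|T|$ and the induction hypothesis applies to each $K(T')$.

Each $K(T')$ is closed upward in $K(T)$. Give these families distinct positive labels, and give the label $0$ to the sets matched using $p$. The labelling is order-preserving, so the union of all the matchings is acyclic by Theorem~\ref{thm:patch}.
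\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Lemma~\ref{lem:fiber} identifies each nonempty fiber of the order-preserving map $S\mapsto x(S)$ with a complex $K_I$. Use the matching of Lemma~\ref{lem:key} on each fiber. The union is acyclic by Theorem~\ref{thm:patch}, and $\alpha$ is constant on fibers. A critical set $S=I\sqcup M\sqcup J$ has $|J|\ge|I|-1$, so
\[
|S|\ge2|I|+|M|-1\ge2\alpha(S)-1.\qedhere
\]
\end{proof}

\begin{ex}
Let $G$ be the $4$-cycle with edges $12,13,24,34$, with the vertices in their natural order. Then $M$ is always empty, and the fibers are as follows.
\[
\begin{array}{c|cccccc}
I&\emptyset&1&2&3&4&14\\ \hline
\text{sets }S&\emptyset&1&2,\,12&3,\,13&4,\,24,\,34&14,\,124,\,134\\
\text{critical}&\emptyset&1&\text{none}&\text{none}&34&134
\end{array}
\]
The remaining sets $23$, $123$, $234$, $1234$ form the fiber with $I=23$, and they are all matched.
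\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The matching of Theorem~\ref{thm:matching} restricts to the family $\{S:\alpha(S)\ge k\}$, and there its critical sets have at least $2k-1$ elements. Taking complements gives an acyclic matching on $\Delta^t_k(G)$ whose critical faces have at most $n-2k+1$ elements. The complex has a vertex, because $k\le\alpha(G)<n$. Now apply Lemma~\ref{lem:morse} with $s=n-2k+1$.
\end{proof}

Theorem~\ref{thm:A} bounds the topology from one side. A corresponding bound from the other side determines the homotopy type.

\begin{cor}\label{cor:criterion}
Let $G$ be connected and $2\le k\le\alpha(G)$. Suppose that $\BI_k(G)$ has an acyclic matching whose critical faces have at most $2k-2$ elements. Then
\[
\Delta^t_k(G)\simeq\bigvee_\beta\bbS^{n-2k},\qquad
\BI_k(G)\simeq\bigvee_\beta\bbS^{2k-3},\qquad
\text{where }\ \beta=\sum_{\alpha(S)<k}(-1)^{|S|}.
\]
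\end{cor}

\begin{proof}
By Lemma~\ref{lem:morse}, $\BI_k(G)$ collapses to dimension at most $2k-3$, and $\Delta^t_k(G)$ is $(n-2k-1)$-connected. Together with Theorem~\ref{thm:A}, this shows that both complexes are wedges of spheres of the stated dimensions. Their reduced Euler characteristics are $-\beta$ and $(-1)^n\beta$, respectively.
\end{proof}

The number $\beta$ is the coefficient of $z^{k-1}$ in $\Psi_G(z)/(1-z)$, where
\[
\Psi_G(z)=\sum_{S\subseteq V}(-1)^{|S|}z^{\alpha(S)}.
\]
We next relate this polynomial to the edge ring. The closest earlier result we know is Kato's recursion \cite{Kato}, which computes the interior polynomial from those of vertex-deleted subgraphs.

\begin{theorem}\label{thm:identity}
If $G$ is bipartite, then $\Psi_G(z)=(1-z)^n\cH_G(z)$. If $G$ has no odd cycle of length less than $2k$, then the two sides are congruent modulo $z^k$.
\end{theorem}

\begin{proof}
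\emph{Forests.} Let $G$ be a forest with $c$ components. Its $n-c$ edge vectors are independent, so $(1-z)^n\cH_G=(1-z)^c$. Let $v$ be a leaf with neighbor $u$. If $v\in S$, then $\alpha(S+u)=\alpha(S)$. So the terms of $\Psi_G$ with $v\in S$ cancel in pairs, and $\Psi_G=\Psi_{G\setminus v}$. Removing leaves until $c$ isolated vertices remain gives $\Psi_G=(1-z)^c$.

\emph{Bipartite graphs.} We identify $F\subseteq E$ with the graph $(V,F)$, and write $C_F$ for the cone spanned by its edge vectors. Triangulate $C_E$ without adding new rays. This gives forests $F_1,\dots,F_N$ such that $C_E=\bigcup_iC_{F_i}$ and
\[
\bigcap_{i\in A}C_{F_i}=C_{F_A},\qquad\text{where }F_A=\bigcap_{i\in A}F_i,\quad\emptyset\ne A\subseteq[N].
\]
The coefficient of $z^j$ in $\cH_F$ counts the lattice points of $C_F$ with coordinate sum $2j$. Inclusion--exclusion therefore gives
\begin{equation}\label{eq:IE}
\cH_G=\sum_{A\ne\emptyset}(-1)^{|A|-1}\cH_{F_A}.
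\end{equation}
By the forest case, it suffices to prove the same relation for $\Psi$.

Fix $S\subseteq V$ and $j\ge0$, and let
\[
Z=\Bigl\{d\in\mathbb{R}^V:0\le d\le\one_S,\ \sum_vd_v\ge2j\Bigr\}.
\]
The polytope $C_F\cap Z$ is nonempty exactly when $F[S]$ has a fractional matching of size at least $j$, that is, when $\nu(F[S])\ge j$. So its Euler characteristic is the indicator of the condition $\nu(F[S])\ge j$. The Euler characteristic satisfies inclusion--exclusion on finite unions of polytopes. Hence this indicator, as a function of $F$, satisfies relation \eqref{eq:IE}. The function $F\mapsto z^{|S|-\nu(F[S])}$ is a linear combination of these indicators, so it satisfies the relation too. By K\"onig's theorem it equals $z^{\alpha(F[S])}$. Multiplying by $(-1)^{|S|}$ and summing over $S$ gives the relation for $\Psi$.

\emph{The congruence.} For $W\subseteq V$, put
\[
\Phi(W)=\sum_{S\subseteq W}(z-1)^{|S|}\cH_{G[S]}(z).
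\]
M\"obius inversion gives $(1-z)^n\cH_G=\sum_{W\subseteq V}(-1)^{|W|}\Phi(W)$. Applied to the identity just proved, it also gives $\Phi(W)=z^{\alpha(W)}$ whenever $G[W]$ is bipartite. By hypothesis this covers all $W$ with $|W|\le2k-1$.

Let $|W|\ge2k$. Any $2k-1$ vertices of $W$ induce a bipartite graph, so $\alpha(W)\ge k$. A vector that is a sum of $j$ edge vectors and has support $U\subseteq W$ contributes
\[
z^j\sum_{U\subseteq S\subseteq W}(z-1)^{|S|}=(z-1)^{|U|}z^{\,j+|W|-|U|}
\]
to $\Phi(W)$. Since $j\ge|U|/2$, the last exponent is at least $|W|/2\ge k$. Thus $\Phi(W)\equiv0\equiv z^{\alpha(W)}$ modulo $z^k$, which completes the proof.
\end{proof}

\section{Specific classes of graphs}

\subsection{Bipartite graphs and graphs without short odd cycles}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Any $2k-1$ vertices induce a bipartite graph, and so contain $k$ independent vertices. Hence every face of $\BI_k(G)$ has at most $2k-2$ elements, and Corollary~\ref{cor:criterion} applies with the empty matching. By Theorem~\ref{thm:identity}, $\beta$ is the coefficient of $z^{k-1}$ in $(1-z)^{n-1}\cH_G(z)$.
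\end{proof}

For example, the edge ring of $K_{m,n}$ is a Segre product, with $h_j=\binom{m-1}{j}\binom{n-1}{j}$, in agreement with \cite{BDJRSX}. The results of that paper on trees and cycles are the cases $b=0$ and $b=1$ of the next statement.

\begin{cor}
Let $G$ be connected, of girth at least $2k$, where $2\le k\le\alpha(G)$. Put $b=|E|-n+1$. Then $\Delta^t_k(G)$ is homotopy equivalent to a wedge of $\binom{b+k-2}{k-1}$ spheres of dimension $n-2k$.
\end{cor}

\begin{proof}
Any set of at most $2k-2$ edges is a forest, so its edge vectors are independent. Hence distinct multisets of at most $k-1$ edges have distinct sums. It follows that $\cH_G\equiv(1-z)^{-|E|}$ and $h_G\equiv(1-z)^{-b}$ modulo $z^k$.
\end{proof}

Known results on the interior polynomial now have topological consequences. Let $G$ be connected and bipartite, and direct all edges from one color class to the other. Let $\delta(G)$ be the smallest size of a set of edges that meets every directed cut. K\'alm\'an and T\'othm\'er\'esz \cite{KT} proved that $\deg h_G=n-1-\delta(G)$. The edge ring of $G$ is Cohen--Macaulay \cite{SVV}, so $h_j(G)>0$ for $0\le j\le\deg h_G$. We obtain the following.

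\begin{cor}
Let $G$ be connected and bipartite, and let $2\le k\le\alpha(G)$. Then $\Delta^t_k(G)$ is contractible if and only if $k>n-\delta(G)$.
\end{cor}

We return to the algebraic setting of Fr\"oberg's theorem. The Stanley--Reisner ideal of $\BI_k(G)$ is
\[
J_k(G)=\Bigl(\,\prod_{v\in I}x_v\ :\ I\text{ independent},\ |I|=k\Bigr).
\]
Its Betti numbers involve all induced subgraphs, so we must allow disconnected graphs.

\begin{theorem}\label{thm:betti}
Let $G$ be bipartite with $c\ge1$ components, and let $k\ge2$. For every integer $j$, the group $\tilde H_{2k-3-j}(\BI_k(G);\mathbb{Z})$ is free of rank $\binom{c-1}{j}h_{k-1-j}(G)$. Consequently, over any field and for $\emptyset\ne W\subseteq V$,
\[
\beta_{i,W}\bigl(J_k(G)\bigr)=\binom{c(W)-1}{2k-1+i-|W|}\;h_{|W|-k-i}(G[W]),
\]
where $c(W)$ is the number of components of $G[W]$. Terms with a negative lower index are zero.
\end{theorem}

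\begin{proof}
We use augmented chain complexes; note that $\BI_0$ is void and $\BI_1=\{\emptyset\}$. Adding a fixed vertex to a set raises $\alpha$ by at most one. So the inclusion $\BI_r\subseteq\BI_{r+1}$ factors through a cone, and there are exact sequences
\begin{equation}\label{eq:ses}
0\to\tilde H_{i-1}(\BI_{r+1})\to H_{i-1}(\BI_{r+1},\BI_r)\to\tilde H_{i-2}(\BI_r)\to0.
\end{equation}
Let $P_G=\sum_{r,i\ge0}\rank\tilde H_{i-1}(\BI_{r+1}(G))\,z^ru^i$. By \eqref{eq:ses}, the corresponding series for the relative groups is $(1+zu)P_G$.

Suppose $G$ is connected. Theorem~\ref{thm:identity} gives $\deg h_G<\alpha(G)$. By Theorem~\ref{thm:B}, all groups in \eqref{eq:ses} are free, and $P_G=h_G(zu^2)$.

In general, the chain complex of the pair $(\BI_{r+1},\BI_r)$ has as a basis the sets $S$ with $\alpha(S)=r$. Since $\alpha$ is additive over components, the direct sum of these chain complexes over all $r$ is the tensor product of the corresponding direct sums for the components. By the K\"unneth formula the relative groups are free, and
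\[
(1+zu)P_G=(1+zu)^c\,h_G(zu^2).
\]
The left-hand groups in \eqref{eq:ses} are subgroups of free groups, so they are free. Their ranks are read off from $P_G=(1+zu)^{c-1}h_G(zu^2)$. The last assertion follows from Hochster's formula \cite[Corollary~5.12]{MS}, which here reads $\beta_{i,W}(J_k(G))=\dim\tilde H_{|W|-i-2}(\BI_k(G[W]))$.
\end{proof}

\subsection{Plane bipartite graphs and grid graphs}

Let $G$ be a connected plane bipartite graph. Direct each edge of the dual graph so that a fixed color class of $G$ lies on its right. Around any face of $G$, the dual edges alternately enter and leave. A \emph{parking function} assigns an integer $\pi(f)\ge0$ to each bounded face $f$, subject to the following rule: every nonempty set $U$ of bounded faces contains a face $f$ that is entered by more than $\pi(f)$ dual edges from outside $U$. K\'alm\'an and Murakami \cite[Corollary~1.5]{KM} proved that
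\begin{equation}\label{eq:parking}
h_j(G)=\#\Bigl\{\text{parking functions }\pi:\ \sum_f\pi(f)=j\Bigr\};
\end{equation}
see also \cite{KP}. They also showed \cite[Theorem~1.4]{KM} that $v^{|E|-n+1}h_G(v^2)$ is the coefficient of the highest power of $z$ in the HOMFLY polynomial $P(v,z)$ of the positive special alternating link with Seifert graph $G$. By Theorem~\ref{thm:B}, this part of the HOMFLY polynomial lists the Betti numbers of the complexes $\Delta^t_k(G)$.

Now let $G(m,n)$ be the grid graph with $mn$ vertices, where $m,n\ge2$. Color its $b=(m-1)(n-1)$ unit squares as a chessboard. The \emph{inlets} of a black square are its left and right sides, and those of a white square are its top and bottom sides. Call a set $X$ of squares \emph{blocked} if there is a nonempty set $U$ of squares with these two properties: each square of $U$ has at most one inlet on the boundary of $U$, and those that have one belong to $X$.

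\begin{theorem}\label{thm:grid}
For $1\le k\le\lceil mn/2\rceil$ we have $\Delta^t_k(G(m,n))\simeq\bigvee_{N_k}\bbS^{mn-2k}$, where $N_k$ is the number of sets of $k-1$ squares that are not blocked. Moreover:
\begin{enumerate}
\item $N_k=\binom{b}{k-1}$ if $k\le4$ or $m=2$;
\item $N_5=\binom b4-(m-2)(n-2)$;
\item $\displaystyle\sum_{k\ge1}N_k=2^b\prod_{i=1}^{m-1}\prod_{j=1}^{n-1}\Bigl(1-\cos\frac{i\pi}{m}\cos\frac{j\pi}{n}\Bigr)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a suitable choice of the color class, the dual edges that enter a square are those that cross its two inlets. Taking $U$ to be one square shows that parking functions have values in $\{0,1\}$. The indicator function of $X$ is a parking function exactly when $X$ is not blocked. The first assertion follows from Theorem~\ref{thm:B} and \eqref{eq:parking}; when $k=1$ the complex is the boundary of a simplex.

Suppose that $U$ witnesses that $X$ is blocked. Each square of $U$ shares one of its inlets with another square of $U$, which has the opposite color. So $U$ contains a horizontally adjacent pair and a vertically adjacent pair. This is impossible if $m=2$. If $U$ meets $r$ rows and $s$ columns, its boundary has at least $2r+2s\ge8$ edges. Equally many dual edges enter and leave $U$, so half of the boundary edges are inlets of squares of $U$. Hence $|X\cap U|\ge r+s\ge4$. If $|X|=4$, then $r=s=2$, and $X=U$ is a $2\times2$ block of squares. Conversely, each of the $(m-2)(n-2)$ such blocks is blocked. This proves (1) and (2).

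By \cite[Theorem~2.1]{PS} and the matrix-tree theorem, the number of parking functions is the determinant of the reduced Laplacian of the directed dual graph. Let $A_1$ and $A_2$ be the horizontal and vertical adjacency matrices of the squares. The reduced Laplacian is $2\,\mathrm{Id}-A$, where $A$ takes its black rows from $A_1$ and its white rows from $A_2$. The matrices $A_1$ and $A_2$ commute and exchange the two colors. So $A^2=A_1A_2$, and $A$ is conjugate to $-A$. Therefore
\[
\det(2\,\mathrm{Id}-A)^2=\det(4\,\mathrm{Id}-A_1A_2).
\]
The matrix $A_1A_2$ is the tensor product of the adjacency matrices of paths with $m-1$ and $n-1$ vertices. Its eigenvalues are $4\cos(i\pi/m)\cos(j\pi/n)$, and (3) follows.
\end{proof}

Part (1) contains all the formulas for grids conjectured in \cite[Section~5]{BDJRSX}. The cases $m=2$ and $k\le3$ were known \cite{BDJRSX,CHRS,Fi}.

\begin{ex}
For $G(4,5)$, the Betti numbers tabulated in \cite{BDJRSX} are
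\[
1,\ 12,\ 66,\ 220,\ 489,\ 737,\ 705,\ 340,\ 53,\ 1.
\]
The fifth is $\binom{12}{4}-6$. Their sum is $2624$, which is the value of the product in (3).
\end{ex}

\subsection{Line graphs of bipartite graphs}

If $L(B)$ is the line graph of $B$, then $\BI_k(L(B))$ is the complex of edge sets of $B$ with no matching of size $k$. For complete bipartite $B$, its homotopy type is due to Linusson, Shareshian and Welker \cite[Theorem~1.4]{LSW}.

\begin{theorem}\label{thm:line}
Let $B$ be a connected bipartite graph with $m$ edges, and let $2\le k\le\nu(B)$. Then
\[
\BI_k(L(B))\simeq\bigvee_{h_{k-1}(B)}\bbS^{2k-3}
\qquad\text{and}\qquad
\Delta^t_k(L(B))\simeq\bigvee_{h_{k-1}(B)}\bbS^{m-2k}.
\]
\end{theorem}

\begin{proof}
We first show that $\BI_k(L(B))\simeq\BI_k(B)$. Put $r=k-1$. Let $\Sigma$ be the simplex of probability vectors $y$ on $E(B)$, with faces $\Sigma_F$ for $F\subseteq E(B)$. Define
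\[
Y_v=\Bigl\{y\in\Sigma:\sum_{e\ni v}y_e\ge\frac1r\Bigr\},\qquad Y=\bigcup_{v\in V(B)}Y_v.
\]
No edge meets an independent set twice. So if the polytopes $Y_v$, $v\in S$, have a common point, then $\alpha(S)\le r$. Conversely, suppose $\alpha(S)\le r$. By K\"onig's theorem, and since $B$ has no isolated vertex, $S$ is covered by $r$ edges of $B$, not necessarily distinct. The average of these edges is a common point. Thus $Y\simeq\BI_k(B)$ by the nerve theorem.

If $\nu(F)\le r$, then $F$ has a vertex cover of size at most $r$, so $\Sigma_F\subseteq Y$. If $\nu(F)>r$, then the uniform vector on a maximum matching of $F$ lies in $\Sigma_F\setminus Y$. In that case, since $Y$ is closed, the relative interior of $\Sigma_F$ contains a point outside $Y$. The set $\Sigma\setminus Y$ is convex, so pushing radially away from this point deformation retracts $Y\cap\Sigma_F$ onto $Y\cap\partial\Sigma_F$. Do this for all $F$ with $\nu(F)>r$, in order of decreasing size. The result is a deformation retraction of $Y$ onto $\BI_k(L(B))$. Since $k\le\nu(B)\le\alpha(B)$, Theorem~\ref{thm:B} gives the first equivalence.

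Aharoni, Holzman and Jiang \cite[Section~3]{AHJ} proved that $\BI_k(L(B))$ is $(2k-2)$-collapsible. That is, it can be reduced to $\{\emptyset\}$ by repeatedly deleting an interval $[\sigma,\tau]$, where $|\sigma|\le2k-2$ and $\tau$ is the only facet containing $\sigma$. Each interval with $\sigma\ne\tau$ has a perfect element matching. By Theorem~\ref{thm:patch}, these combine to an acyclic matching whose critical faces have at most $2k-2$ elements. The second equivalence now follows from Corollary~\ref{cor:criterion}, applied to the connected graph $L(B)$.
\end{proof}

The prism $K_n\times K_2$ studied in \cite{BDJRSX} is the case $B=K_{n,2}$.

\subsection{Series-parallel graphs}

\begin{theorem}\label{thm:sp}
Let $G$ be a connected graph with no $K_4$ minor, and let $2\le k\le\alpha(G)$. Then $\Delta^t_k(G)$ is homotopy equivalent to a wedge of $\sum_{\alpha(S)<k}(-1)^{|S|}$ spheres of dimension $n-2k$.
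\end{theorem}

\begin{proof}
By Corollary~\ref{cor:criterion}, it is enough to prove the following for every graph with no $K_4$ minor, connected or not: $2^V$ has an acyclic matching that preserves $\alpha$ and whose critical sets satisfy $|S|\le2\alpha(S)$. We use induction on $n$, starting from $n=0$.

A nonempty graph with no $K_4$ minor has a vertex $v$ of degree at most two. On the sets that omit $v$, use the matching for $G\setminus v$. For the sets that contain $v$ there are three cases.

If $v$ is isolated, use the matching for $G\setminus v$ again. Adding $v$ raises both $|S|$ and $\alpha(S)$ by one.

If the neighbors of $v$ form a nonempty clique, use the element matching with one neighbor $a$. It is perfect, and it preserves $\alpha$ because $a$ can be replaced by $v$ in any independent set.

Otherwise $v$ has exactly two neighbors $a$ and $b$, and they are not adjacent. On the sets that contain $v$ but not $b$, the element matching with $a$ is again perfect and preserves $\alpha$. Let $G'$ be the minor obtained by contracting $va$ and $vb$ to one vertex, still called $a$. The map $S\mapsto S'=S\setminus\{v,b\}$ identifies the sets containing $v$ and $b$ with the subsets of $V(G')$. Some maximum independent subset of $S$ meets $\{a,v,b\}$ in $\{v\}$ or in $\{a,b\}$, and it follows that $\alpha_G(S)=\alpha_{G'}(S')+1$. Since $|S|=|S'|+2$, we may use the matching for $G'$.

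In each case the union of the matchings is acyclic by Theorem~\ref{thm:patch}.
\end{proof}

\subsection{The effect of odd cycles}

\begin{ex}\label{ex:sharp}
For $k\ge2$, let $G$ be obtained from the cycle $C_{2k-1}$ by replacing each vertex with two nonadjacent twins. Its shortest odd cycles have length $2k-1$. A set containing one vertex from each pair has independence number $k-1$, and adding any vertex raises this to $k$. So these sets are facets of $\BI_k(G)$. They form the boundary of a cross-polytope, and hence support a cycle of dimension $2k-2$ that is not a boundary over any field. By Alexander duality, $\Delta^t_k(G)$ has nonzero homology in dimension $n-2k-1$.
\end{ex}

Carnero Bravo \cite{CB} gave disconnected graphs whose total cut complexes have torsion. Theorem~\ref{thm:C} shows that all finite torsion groups occur for connected graphs of large girth. The first step of its proof is modelled on a construction for independence complexes of bipartite graphs \cite{NR}, and the last step uses the subdivision of Poljak \cite{Po}.

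\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1.} Let $A$ be the vertex set of $K$, and let $\mu_1,\dots,\mu_q$ be its minimal nonfaces. After attaching a path to $K$ we may assume that $q\ge2$. Let $G_0$ consist of a clique on $A$, a clique on new vertices $b_1,\dots,b_q$, and the edges $ab_i$ with $a\in A\setminus\mu_i$. Then $G_0$ is connected, $\alpha(G_0)=2$, and
\[
\Delta^t_2(G_0)=X_1\cup\dots\cup X_q,\qquad X_i=\{\sigma:b_i\notin\sigma,\ \mu_i\not\subseteq\sigma\}.
\]
The complex $X_1\cup\dots\cup X_{q-1}$ is a cone with apex $b_q$, and $X_q$ is a cone with apex $b_1$. So their union is homotopy equivalent to the suspension of $\bigcup_{i<q}(X_i\cap X_q)$. Repeating this argument gives
\[
\Delta^t_2(G_0)\simeq\susp^{q-1}(X_1\cap\dots\cap X_q)=\susp^{q-1}K.
\]

\emph{Step 2.} Form $G_1$ by replacing each vertex of $G_0$ with two nonadjacent twins. Then $G_1$ is connected, and its maximum independent sets are the doubles of those of $G_0$. The covers of $\Delta^t_4(G_1)$ and $\Delta^t_2(G_0)$ by their facets have the same nerve, so the two complexes are homotopy equivalent.

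Call an edge \emph{removable} if deleting it does not change the independence number. An edge that is not removable gives two maximum independent sets that differ by the exchange of one vertex. Hence every edge of $G_1$ is removable.

\emph{Step 3.} Let $e=uv$ be a removable edge of a graph $G$ with $\alpha(G)=k$. Form $G'$ by replacing $e$ with a path $u,x,y,v$. For $S\subseteq V(G)$ we have
\begin{equation}\label{eq:subdiv}
\alpha_{G'}(S\cup\{x,y\})=\alpha_G(S)+1.
\end{equation}
Indeed, an independent set of $G$ can be extended by $x$ or by $y$. Conversely, an independent set of $G'$ becomes an independent set of $G$ after deleting at most one of $x,y,u$. This argument does not use removability. In particular $\alpha(G')=k+1$.

Consider the sets $S'\subseteq V(G')$ with $\alpha_{G'}(S')=k+1$. Each contains $x$ or $y$, because $e$ is removable. Those containing $x$ but not $y$ are perfectly matched by the element $u$, since $u$ can be replaced by $x$ in their independent subsets. Likewise, those containing $y$ but not $x$ are perfectly matched by $v$. By \eqref{eq:subdiv}, the complements of the remaining sets form the subcomplex $\Delta^t_k(G)$. So $\Delta^t_{k+1}(G')$ collapses onto $\Delta^t_k(G)$, by Theorems~\ref{thm:patch} and~\ref{thm:forman}.

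If $f\ne e$ is removable in $G$, it is removable in $G'$, by \eqref{eq:subdiv} for $G-f$. The new edge $ux$ is removable as well: $x$ is a leaf of $G'-ux$, so $\alpha(G'-ux)=1+\alpha(G-e)=k+1$. Starting from $G_1$, we can therefore repeat Step 3 until each original edge has become a path of length at least $g$.
\end{proof}

\section{Further directions}

Since $\alpha(S\cup T)\le\alpha(S)+\alpha(T)$, the exterior product of chains makes
\[
R(G)=\bigoplus_{r\ge0}\tilde H_{2r-1}(\BI_{r+1}(G);\mathbb{Q})
\]
a commutative graded algebra. For a connected bipartite graph, Theorem~\ref{thm:B} says that its Hilbert series is the interior polynomial.

\begin{question}
Is $R(G)$ generated in degree one for every connected graph $G$?
\end{question}

A positive answer would bound the Betti number of $\Delta^t_k(G)$ in dimension $n-2k$ in terms of the first Betti number of the clique complex of $G$.

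Neither bipartite graphs nor series-parallel graphs contain a subdivision of $K_4$ in which all four triangles become odd cycles. This suggests a common generalization of two of our results.

\begin{question}
If a connected graph contains no such subdivision, is each of its nonvoid total $k$-cut complexes a wedge of spheres of dimension $n-2k$?
\end{question}

\section{Appendix: Tools from discrete Morse theory}

Let $\mathcal{P}$ be a family of subsets of $V$, ordered by inclusion. A \emph{matching} on $\mathcal{P}$ is a collection of disjoint pairs $\{S,S+v\}\subseteq\mathcal{P}$ with $v\notin S$. The sets in no pair are \emph{critical}. Draw an arrow from $S$ to $S+v$ for each matched pair, and from $S+v$ to $S$ for every other pair of this form in $\mathcal{P}$. The matching is \emph{acyclic} if there is no directed cycle. Replacing all sets by their complements preserves acyclicity. The \emph{element matching} with $v$ consists of all pairs $\{S,S+v\}\subseteq\mathcal{P}$, and it is acyclic. When $\mathcal{P}$ is a simplicial complex, it includes the empty face.

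\begin{theorem}[{\cite[Theorem~11.10]{Ko}}]\label{thm:patch}
Let $\varphi$ be an order-preserving map from $\mathcal{P}$ to a poset. A union of acyclic matchings on the fibers of $\varphi$ is acyclic.
\end{theorem}

\begin{theorem}[{\cite{Fo}, \cite[Theorem~11.13]{Ko}}]\label{thm:forman}
Let $\Delta_0\subseteq\Delta$ be nonvoid simplicial complexes, and let an acyclic matching on $\Delta\setminus\Delta_0$ be given. Then $\Delta$ is homotopy equivalent, relative to $\Delta_0$, to a CW complex obtained from $\Delta_0$ by attaching one cell of dimension $|\sigma|-1$ for each critical face $\sigma$. If there are no critical faces, then $\Delta$ collapses onto $\Delta_0$.
\end{theorem}

\begin{lemma}\label{lem:morse}
Let $\Delta$ be a simplicial complex on an $n$-set $V$, with at least one vertex and with $V\notin\Delta$. Suppose that $\Delta$ has an acyclic matching whose critical faces have at most $s$ elements.
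\begin{enumerate}
\item If $s\ge1$, then $\Delta$ collapses onto a subcomplex of dimension at most $s-1$. If $s\le0$, then $\Delta$ is contractible.
\item The Alexander dual $\Delta^\vee$ is $(n-s-3)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\ge1$, and keep only the pairs whose larger face has more than $s$ elements. The faces that are now unmatched include all those with fewer than $s$ elements, and none with more than $s$. So they form a subcomplex, and $\Delta$ collapses onto it. If $s\le0$, apply Theorem~\ref{thm:forman} with $\Delta_0=\{\emptyset\}$. The only possible critical cell is a vertex that was matched with $\emptyset$. Since $\Delta$ is a nonempty space, it is homotopy equivalent to a point.

(2) Taking complements gives an acyclic matching on $2^V\setminus\Delta^\vee$ whose critical faces have dimension at least $n-s-1$. By Theorem~\ref{thm:forman}, the pair $(2^V,\Delta^\vee)$ is $(n-s-2)$-connected. The simplex $2^V$ is contractible, so $\Delta^\vee$ is $(n-s-3)$-connected.
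\end{proof}

\end{document}
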